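\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Permutation matrices with equal saturation and extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $0$-$1$ matrix is \emph{saturating} for a pattern $P$ if it is maximal among the matrices of its size that avoid $P$. The saturation function and the extremal function of $P$ give the least and the greatest number of $1$ entries in such a matrix. Brualdi and Cao showed that the two functions agree for the identity matrix, and conjectured that they also agree for its cyclic shift $J_k$.

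We prove this conjecture and determine all permutation matrices for which the two functions agree. Up to reflection, they are the direct sums of an anti-identity, an identity and another anti-identity matrix. For every other permutation matrix the two functions differ by $\Theta(n)$ on $n\times n$ matrices. We also find the exact saturation function of every layered permutation matrix whose inner layers have size at most $2$. Finally, we characterize the $k\times k$ permutation matrices that force $k-1$ ones into every row of a saturating matrix. Up to reflection, they are the layered ones whose inner layers have size at most $3$.
\end{abstract}

\section{Introduction}

Suppose that we start from the all-$0$ matrix and keep adding $1$ entries, in any order, for as long as this can be done without creating a given forbidden submatrix. Extremal problems ask for the largest possible final number of $1$ entries, and saturation problems ask for the smallest. For some forbidden submatrices the final number does not depend on our choices at all. In this paper we find all permutation matrices that behave in this way. We begin with the definitions.

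\bigskip
{\bf Extremal and saturation functions.}
All matrices are $0$-$1$ matrices, and $(i,j)$ is the position in the $i$th row from the top and the $j$th column from the left. An \emph{occurrence} of a pattern $P$ in a matrix $M$ is a submatrix of the same size as $P$ that has a $1$ wherever $P$ does. If there is none, $M$ \emph{avoids} $P$. A $0$ entry of such a matrix is \emph{blocked} if changing it to $1$ creates an occurrence of $P$. The matrix $M$ is \emph{saturating} for $P$ if it avoids $P$ and all of its $0$ entries are blocked. The \emph{weight} of a matrix is its number of $1$ entries. We write $sat(P,m,n)$ and $ex(P,m,n)$ for the minimum and the maximum weight of an $m\times n$ matrix saturating for $P$, and we omit $m$ when $m=n$.

Throughout, $P$ is a $k\times k$ permutation matrix, $m,n\ge k$, and implicit constants depend only on $P$. Put
\[T_k(m,n)=(k-1)(m+n-k+1)=mn-(m-k+1)(n-k+1).\]
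The following is known, see \cite{FK}.

\begin{observation}\label{obs:T}
$sat(P,m,n)\le T_k(m,n)\le ex(P,m,n)$.
\end{observation}

Indeed, take a $1$ entry $(i,j)$ of $P$. The matrix whose $0$ entries form the $(m-k+1)\times(n-k+1)$ block with top-left corner $(i,j)$ is saturating for $P$.

\bigskip
{\bf Layered patterns.}
The \emph{mirror image} of a matrix is obtained by reversing the order of its rows. This operation changes neither of the two functions. We denote the identity matrix by $I_a$ and its mirror image by $I'_a$. The \emph{direct sum} of $A$ and $B$ is
$A\oplus B=\left(\begin{smallmatrix}A&{\bf 0}\\{\bf 0}&B\end{smallmatrix}\right)$.
A permutation matrix is \emph{decomposable} if it or its mirror image is a direct sum of two smaller ones. It is \emph{layered} if it has the form $I'_{a_1}\oplus\dots\oplus I'_{a_t}$. The summands are the \emph{layers}, and those other than the first and the last are the \emph{inner layers}.

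\begin{definition}
If $P$ or its mirror image is layered, then $h(P)$ is the largest size of an inner layer, or $1$ if there is no inner layer. Otherwise $h(P)=\infty$.
\end{definition}

Only $I_k$ and $I'_k$ are layered together with their mirror images, so $h(P)$ is well defined. Note that $h(P)=1$ exactly when $P$ or its mirror image is $I'_a\oplus I_b\oplus I'_c$ for some $a,b,c\ge0$.

\bigskip
{\bf History of the problem.}
Marcus and Tardos \cite{MT} proved that $ex(P,n)=O(n)$ for every permutation matrix, and Fox \cite{Fox} showed that the constant is typically far larger than the one in Observation~\ref{obs:T}.

The saturation problem goes back to Brualdi and Cao \cite{BC}. They proved that every matrix saturating for $I_k$ has weight $T_k(m,n)$. They conjectured the same for the matrix $J_k$ obtained from $I_k$ by moving its first row to the bottom, and they verified this for $k=3$. Fulek and Keszegh \cite{FK} obtained the lower bound $(k-2)\max(m,n)+m+n-O(1)$ for $sat(J_k,m,n)$, which for square matrices and large $k$ is about half of the conjectured value. We know of no later improvement.

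Fulek and Keszegh also proved that every saturation function is either bounded or linear, that it is linear for decomposable patterns, and that it is bounded for one $5\times5$ permutation matrix. Geneson \cite{Gen} showed that it is bounded for almost all permutation matrices, and Berendsohn completed this line of work.

\begin{theorem}[\cite{Ber}]\label{thm:ber}
If a permutation matrix $P$ is not decomposable, then $sat(P,n)=O(1)$.
\end{theorem}

Further families with bounded or linear saturation function appear in \cite{BDGG}, and Tsai \cite{Tsai} extended the theorem on identity matrices to higher dimensions. Thus the order of magnitude of $sat(P,n)$ is known for all permutation matrices, but its value in the linear case was known for very few of them.

\bigskip
{\bf Our results.}
Our main result says exactly when the two functions coincide. It also shows that they are far apart whenever they do not.

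\begin{theorem}\label{thm:main}
Let $P$ be a $k\times k$ permutation matrix.
\begin{itemize}
\item[(i)] If $P$ or its mirror image is $I'_a\oplus I_b\oplus I'_c$ for some $a,b,c\ge0$, then
\[sat(P,m,n)=ex(P,m,n)=(k-1)(m+n-k+1).\]
\item[(ii)] Otherwise $ex(P,n)-sat(P,n)\ge n/2-O(1)$.
\end{itemize}
\end{theorem}

By \cite{MT}, the difference in (ii) is $\Theta(n)$. For $k\ge2$, part (i) covers $k(k-1)$ of the $k!$ permutation matrices. The mirror image of $J_k$ is $I'_{k-1}\oplus I_1$, so the conjecture of Brualdi and Cao is a special case.

\begin{corollary}
$sat(J_k,m,n)=ex(J_k,m,n)=(k-1)(m+n-k+1)$.
\end{corollary}

The formula for the saturation function remains valid for an exponentially large family of patterns, although the formula for the extremal function does not.

\begin{theorem}\label{thm:two}
If $h(P)\le2$, then $sat(P,m,n)=(k-1)(m+n-k+1)$.
\end{theorem}

One might now expect the same for all layered patterns. This is false. The next theorem locates a threshold between inner layers of size $3$ and $4$.

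\begin{theorem}\label{thm:three}
Let $P$ be a $k\times k$ permutation matrix.
\begin{itemize}
\item[(i)] If $h(P)\le3$, then every row and every column of every matrix saturating for $P$ contains at least $k-1$ ones. Hence $sat(P,m,n)\ge(k-1)\max(m,n)$.
\item[(ii)] If $h(P)\ge4$, then for all sufficiently large $m$ and $n$,
\[sat(P,m,n)\le(k-2)\max(m,n)+(k-1)\min(m,n)+O(1).\]
\end{itemize}
\end{theorem}

In particular, if $m$ is large and fixed, then $sat(P,m,n)/n$ tends to $k-1$ if and only if $h(P)\le3$. Our method also gives a general lower bound.

\begin{claim}\label{claim:dec}
If $P$ is decomposable, then $sat(P,m,n)\ge m+n-1$.
\end{claim}

Together with Theorem~\ref{thm:ber}, this shows that the saturation function of a permutation matrix is either bounded or at least $2n-1$. The bound is sharp up to an additive constant for $P=A\oplus I_1$ whenever $A$ is not decomposable, by Theorem~\ref{thm:ber} and Lemma~\ref{lem:frame}.

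As an illustration, consider the $24$ permutation matrices with $k=4$. Twelve of them have $sat(P,n)=ex(P,n)=6n-9$. The matrix $I_1\oplus I'_2\oplus I_1$ and its mirror image have $sat(P,n)=6n-9$ and $ex(P,n)\ge6.5n-O(1)$. Two are not decomposable. The remaining eight satisfy $2n-1\le sat(P,n)\le5n+O(1)$.

\bigskip
{\bf Methods.}
We cut a saturating matrix into skew shapes, one for each summand of $P$, and keep exact track of their sizes. This extends the staircase lemma of \cite{FK}. Cutting out a shape in order to isolate one summand is a standard idea in the study of Wilf equivalence, see \cite{BWX} for Ferrers shapes and \cite{JK} for skew shapes. The first and the last layer give Ferrers shapes, to which a theorem of Jonsson \cite{Jon} on generalized triangulations applies. This proves Theorem~\ref{thm:main}(i). Inner layers give general skew shapes, for which Jonsson's theorem fails and we need separate arguments. The negative results come from three explicit constructions.

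\section{Splitting a saturating matrix}

We order positions coordinatewise, so $p\le q$ means that $p$ is weakly above and weakly to the left of $q$. We write $\one=(1,1)$ and $x_+=\max(x,0)$.

\begin{definition}
A \emph{skew shape} is a finite set $S\subset\mathbb Z^2$ such that $p\le c\le q$ and $p,q\in S$ imply $c\in S$. A \emph{Ferrers shape} is a set $\{(i,j):i\ge1,\ 1\le j\le\lambda_i\}$, where $\lambda_1\ge\lambda_2\ge\dots$ and only finitely many $\lambda_i$ are positive. We denote by $sq_a(S)$ the number of squares formed by $a$ consecutive rows and $a$ consecutive columns that are contained in $S$.
\end{definition}

A \emph{filling} of $S$ puts a $0$ or a $1$ in each position of $S$. An occurrence of a pattern \emph{in $S$} is an occurrence all of whose positions belong to $S$. For a skew shape it is enough to check this for the top-left and the bottom-right position. Blocked entries and saturating fillings are defined as for matrices.

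\begin{lemma}\label{lem:split}
Let $P=A_1\oplus\dots\oplus A_t$, where $A_i$ is an $a_i\times a_i$ permutation matrix, and let $M$ be an $m\times n$ matrix saturating for $P$. There are pairwise disjoint skew shapes $S_1,\dots,S_t$, consisting of positions of $M$, with the following properties.
\begin{itemize}
\item[(i)] Every $0$ entry of $M$ lies in some $S_i$, and the restriction of $M$ to $S_i$ is saturating for $A_i$.
\item[(ii)] $\sum_i sq_{a_i}(S_i)=(m-k+1)(n-k+1)$.
\item[(iii)] If a row of $M$ meets $S_i$ in $\ell_i$ positions, then $\sum_i(\ell_i-a_i+1)_+\le n-k+1$.
\item[(iv)] $S_1$ is a Ferrers shape, and $S_t$ is a Ferrers shape rotated by $180^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r_i=a_1+\dots+a_i$, $r_0=0$ and $\Omega=\{0,\dots,m-k\}\times\{0,\dots,n-k\}$. For an $a_i\times a_i$ submatrix $X$ with top-left position $p$ and bottom-right position $q$, let
\[\alpha_i(X)=p-(r_{i-1}+1)\one,\qquad\beta_i(X)=q-r_i\one.\]
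Then $\alpha_i(X)\le\beta_i(X)$, with equality exactly when the rows and the columns of $X$ are consecutive. Occurrences $X_1,\dots,X_t$ of $A_1,\dots,A_t$ combine into an occurrence of $P$ if and only if $\beta_i(X_i)\le\alpha_{i+1}(X_{i+1})$ for all $i<t$. In that case all the vectors $\alpha_i(X_i)$ and $\beta_i(X_i)$ lie in $\Omega$.

Let $U_0=\Omega$. For $i\ge1$, let $U_i$ consist of those $\omega\in\Omega$ for which $M$ has an occurrence $X$ of $A_i$ with $\alpha_i(X)\in U_{i-1}$ and $\beta_i(X)\le\omega$. Each $U_i$ is upward closed in $\Omega$, and $U_i\subseteq U_{i-1}$. Since $M$ avoids $P$, we have $U_t=\emptyset$. Define
\[S_i=\{c:\ \omega+(r_{i-1}+1)\one\le c\le\omega'+r_i\one\text{ for some }\omega\in U_{i-1},\ \omega'\in\Omega\setminus U_i\}.\]
This is a skew shape consisting of positions of $M$, and (iv) follows from $U_0=\Omega$ and $U_t=\emptyset$.

Let $i<j$. No element of $U_{j-1}\subseteq U_i$ is less than or equal to an element of $\Omega\setminus U_i$. Therefore
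\begin{equation}\label{eq:sep}
c'-(r_{j-1}+1)\one\not\le c-r_i\one\qquad\text{for all }c\in S_i,\ c'\in S_j.
\end{equation}
Taking $c=c'$ shows that the shapes are disjoint.

Next, for an $a_i\times a_i$ submatrix $X$,
\begin{equation}\label{eq:in}
X\text{ lies in }S_i\iff\alpha_i(X)\in U_{i-1}\text{ and }\beta_i(X)\in\Omega\setminus U_i.
\end{equation}
Indeed, if $X$ lies in $S_i$, then $\omega\le\alpha_i(X)\le\beta_i(X)\le\omega'$ for some $\omega\in U_{i-1}$ and $\omega'\in\Omega\setminus U_i$, which gives the right-hand side. The converse is immediate from the definition of $S_i$. In particular $sq_{a_i}(S_i)=|U_{i-1}\setminus U_i|$, and summing over $i$ gives (ii).

By \eqref{eq:in} and the definition of $U_i$, the matrix $M$ has no occurrence of $A_i$ in $S_i$. Now change a $0$ entry $z$ of $M$ to $1$, and let $X_1,\dots,X_t$ be the parts of a resulting occurrence of $P$. Let $i$ be the smallest index with $\beta_i(X_i)\notin U_i$, which exists because $U_t=\emptyset$. Then $\alpha_i(X_i)\in U_{i-1}$, so $X_i$ lies in $S_i$. This occurrence must use $z$. Hence $z\in S_i$ and $z$ is blocked in $S_i$. As the shapes are disjoint, (i) follows.

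Finally, suppose that a row meets $S_i$ in the columns $x_i,\dots,y_i$. The set of integers between $x_i-r_{i-1}-1$ and $y_i-r_i$ has $(\ell_i-a_i+1)_+$ elements and is contained in $\{0,\dots,n-k\}$. If the row meets both $S_i$ and $S_j$, where $i<j$, then \eqref{eq:sep} gives $y_i-r_i<x_j-r_{j-1}-1$. So these sets are disjoint, which proves (iii).
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:dec}]
We may assume that $P=A_1\oplus A_2$. Let $M$ be saturating for $P$, and take the shapes from the previous proof. Consider any of the $m+n-1$ diagonals of $M$, traversed in direction $\one$. Its first position is not in $S_2$, and its last position is not in $S_1$. By \eqref{eq:sep}, a position of $S_1$ is never directly followed by a position of $S_2$. So the diagonal has a position outside $S_1\cup S_2$, and this is a $1$ entry.
\end{proof}

\section{Saturation of layered patterns}

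We write $u\prec v$ if the position $v$ is strictly above and strictly to the right of $u$. A \emph{chain} is a sequence $u_1\prec\dots\prec u_a$, and its \emph{box} is the smallest rectangle containing it. Thus an occurrence of $I'_a$ in a skew shape $S$ amounts to a chain of $a$ ones whose box is contained in $S$. Note that $I'_a$ is invariant under transposition and under rotation by $180^\circ$.

We use the following theorem of Jonsson \cite{Jon}. It also follows from the bijections with reduced pipe dreams due to Serrano and Stump \cite[Theorem~2.6]{SS} and to Rubey \cite[Theorem~3.2]{Rub}.

\begin{theorem}[\cite{Jon}]\label{thm:jon}
For every Ferrers shape $S$ and every $a\ge1$, all fillings of $S$ that are saturating for $I'_a$ have the same number of $0$ entries.
\end{theorem}

\begin{lemma}\label{lem:ferrers}
Let $F$ be a filling of a Ferrers shape $S$ that is saturating for $I'_a$. Then $F$ has exactly $sq_a(S)$ zeros, and a row of length $\ell$ contains at most $(\ell-a+1)_+$ of them.
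\end{lemma}

\begin{proof}
Put a $0$ in each position $(i,j)$ with $i\ge a$ and $(i,j+a-1)\in S$, and a $1$ everywhere else. These positions are the bottom-left corners of the squares counted by $sq_a(S)$. The lowest entry of an occurrence of $I'_a$ would have to be such a position, so the filling avoids $I'_a$. Each zero $(i,j)$ is blocked by the ones $(a-1,j+1),\dots,(1,j+a-1)$. The first statement now follows from Theorem~\ref{thm:jon}.

Suppose that a row of $F$ has length $\ell$ and contains $z$ zeros. Insert an all-$0$ row of length $\ell$ directly below it, and call the new shape $S^+$. The new filling avoids $I'_a$. All the old zeros are blocked, and so are the $z$ new zeros directly below old ones. Extending the filling to a saturating one shows that $sq_a(S^+)\ge sq_a(S)+z$.

On the other hand, $sq_a(S)=\sum_{i\ge a}(\lambda_i-a+1)_+$. The insertion increases the sum over all $i\ge1$ by $(\ell-a+1)_+$, and it does not decrease any of the first $a-1$ terms. Hence $z\le(\ell-a+1)_+$.
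\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume that $P=I'_{a_1}\oplus\dots\oplus I'_{a_t}$ with $a_i=1$ for $1<i<t$. Let $M$ be saturating for $P$ and apply Lemma~\ref{lem:split}. Each $S_i$ contains exactly $sq_{a_i}(S_i)$ zeros. For $i=1$ and $i=t$ this is Lemma~\ref{lem:ferrers}, and for the other $i$ it holds because a filling that avoids $I'_1$ is all-$0$. So $M$ has exactly $(m-k+1)(n-k+1)$ zeros.
\end{proof}

Theorem~\ref{thm:jon} does not extend to skew shapes. For example, remove the top-left and the bottom-right position from a $3\times3$ square. This shape has one filling saturating for $I'_2$ with a single zero, in the center, and another with two zeros, in the remaining corners. For $a=2$, however, one of the two inequalities survives.

\begin{lemma}\label{lem:two}
Every filling $F$ of a skew shape $S$ that is saturating for $I'_2$ has at most $sq_2(S)$ zeros.
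\end{lemma}

\begin{proof}
Say that two positions \emph{conflict} if they form a chain whose box is contained in $S$. We use induction on the number of rows, the empty shape being trivial. Let row $1$ be the top row of $S$, and let $S'$ be the skew shape obtained by deleting it.

Go through the zeros of $F$ in $S'$ column by column, from right to left. Change each of them to $1$, unless it conflicts with a current $1$ entry of $S'$. The result is a saturating filling $F'$ of $S'$. Let $Y$ be the set of changed positions, and let $Z$ be the set of zeros of $F$ in row $1$. Call a column $c$ \emph{good} if $\{1,2\}\times\{c-1,c\}\subseteq S$. There are $sq_2(S)-sq_2(S')$ good columns, so it suffices to map $Y\cup Z$ injectively to the good columns.

A zero $(1,c)\in Z$ conflicts with a $1$ entry, so $c$ is good, and we map $(1,c)$ to $c$. A position $z=(i,j)\in Y$ conflicts with a $1$ entry of $F$, and this entry lies in row $1$ because $z$ was changed. Let $c(z)$ be the first column to the right of $j$ that has a $1$ in row $1$. Then $z$ conflicts with $(1,c(z))$, so $c(z)$ is good, and we map $z$ to $c(z)$. Elements of $Y$ and of $Z$ have different images. Suppose, for a contradiction, that two distinct elements $z=(i,j)$ and $z'=(i',j')$ of $Y$, with $j\le j'$, have the same image $c$.

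First let $j<j'$. Then $(1,j')$ is a zero of $F$, so it conflicts with a $1$ entry $y=(b,d)\prec(1,j')$. Since $y$ does not conflict with $(1,c)$, we have $(b,c)\notin S$. But $(1,c)$ and $(i',c)$ are in $S$, so $b>i'$. Hence $y\prec z'$, and the box of this chain lies in the box of $y\prec(1,j')$. This is a conflict between two ones of $F'$, a contradiction.

Now let $j=j'$, and say $i<i'$. The position $q=(i,c)$ conflicts with $z'$, so it is a zero of $F'$. When $q$ was examined, it conflicted with a current $1$ entry $y=(b,d)$ of $S'$.
\begin{itemize}
\item If $q\prec y$, then $z\prec y$. The position $(b,j)$ lies in the box of $z\prec(1,c)$, and $(i,d)$ lies in the box of $q\prec y$. So $z$ and $y$ conflict.
\item If $y\prec q$ and $d<j$, then $y\prec z$ inside the box of $y\prec q$. So $y$ and $z$ conflict.
\item If $y\prec q$ and $d\ge j$, then $y$ is a $1$ entry of $F$, because its column had not been examined yet. Both $(1,d)$ and $(b,c)$ are in $S$, so $y$ conflicts with $(1,c)$.
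\end{itemize}
In each case two ones of $F'$ or two ones of $F$ conflict, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $P$ is layered. Let $M$ be saturating for $P$ and apply Lemma~\ref{lem:split}. Each $S_i$ contains at most $sq_{a_i}(S_i)$ zeros, by Lemma~\ref{lem:ferrers} for the first and the last layer, by Lemma~\ref{lem:two} for inner layers of size $2$, and trivially for layers of size $1$. So the weight of $M$ is at least $T_k(m,n)$. Observation~\ref{obs:T} gives the matching upper bound.
\end{proof}

The next proof adapts the level argument that Fulek and Keszegh \cite{FK} used for $J_k$. In a skew shape we have to apply it from both ends of the row.

\begin{lemma}\label{lem:row}
Let $a\le3$, and let $F$ be a filling of a skew shape $S$ that is saturating for $I'_a$. Then a row of length $\ell$ contains at most $(\ell-a+1)_+$ zeros.
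\end{lemma}

\begin{proof}
The case $a=1$ is trivial, so let $a\in\{2,3\}$. Let the row in question be row $r$, with columns $s,\dots,e$. Call a row $i<r$ \emph{near} if $(i,s)\in S$. The near rows are consecutive, they end directly above row $r$, and each of them contains the columns $s,\dots,e$. Let $N$ be the set of $1$ entries in the near rows and in the columns $s+1,\dots,e$.

Let $c_1$ be the largest column of an element of $N$. Let $c_2$ be the largest column of an element $y_1\in N$ such that $y_1\prec y_2$ for some $y_2\in N$. In both cases take $s$ if there is no such element. We claim that $z=(r,c_g)$ is a $1$ entry for $1\le g\le a-1$.

Otherwise $z$ is blocked. So it forms, together with $a-1$ ones, a chain $K$ whose box is contained in $S$. This box meets row $r$, so its columns are among $s,\dots,e$. If $c_g=s$, then $z$ is the lowest element of $K$, and the other $a-1\ge g$ elements are in $N$. This contradicts $c_g=s$. Hence $c_g>s$, and there is an element $y_1\in N$ in column $c_g$. If $g=2$, we choose it together with some $y_2\in N$ such that $y_1\prec y_2$.

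Suppose that $z$ is the highest element of $K$. Replacing $z$ by $y_1$ gives a chain of $a$ ones. Its box has the same bottom-right corner as that of $K$, and its top-left corner lies in a near row and in one of the columns $s,\dots,e$. So this is an occurrence of $I'_a$, a contradiction.

Thus $z$ has a successor $x$ in $K$. If $y_1\prec x$, then replacing $z$ by $y_1$ gives an occurrence of $I'_a$ inside the box of $K$. So $x$ is not strictly above $y_1$, and therefore $x\in N$. For $g=1$ this contradicts the choice of $c_1$. For $g=2$ we have $a=3$, and the choice of $c_2$ shows that $x\not\prec y_2$. Since $x$ is strictly below $y_2$, it is weakly to the right of $y_2$. Two possibilities remain.
\begin{itemize}
\item $K$ is $u\prec z\prec x$. Then $u\prec y_1\prec y_2$. The top-left corner of the box of this chain is in $S$ because $y_2$ lies in a near row, and its bottom-right corner lies in the box of $K$.
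\item $K$ is $z\prec x\prec x'$. By the choice of $c_2$ we have $x'\notin N$, so $x'$ is above all near rows. Then $y_1\prec y_2\prec x'$ inside the box of $K$.
\end{itemize}
In both cases $F$ contains $I'_3$. This contradiction proves the claim.

For $a=2$ we are done, as $(r,c_1)$ is a $1$ entry. Let $a=3$. If $N\ne\emptyset$, then $c_2<c_1$, and the row contains two ones. If $N=\emptyset$, then $(r,s)$ is a $1$ entry. The same argument, after a rotation by $180^\circ$, shows that the row contains two ones or $(r,e)$ is a $1$ entry. So the row contains at least $\min(\ell,2)$ ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(i)]
We may assume that $P$ is layered. Apply Lemma~\ref{lem:split} to a saturating matrix and fix a row. By Lemmas~\ref{lem:ferrers} and~\ref{lem:row}, this row contains at most $(\ell_i-a_i+1)_+$ zeros in $S_i$. By Lemma~\ref{lem:split}(iii), it contains at most $n-k+1$ zeros in total. A layered matrix is its own transpose, so the statement for columns follows.
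\end{proof}

\section{Constructions}

We first show that an inner layer of size at least $2$ increases the extremal function.

\begin{lemma}\label{lem:ex}
If $P=B\oplus I'_a\oplus C$, where $a\ge2$ and $B,C$ are nonempty permutation matrices, then $ex(P,n)\ge T_k(n,n)+(n-k)/2$.
\end{lemma}

\begin{proof}
Let $B$ have size $b\times b$, and put $N=n-k$ and $\Omega=\{0,\dots,N\}^2$. For $\omega\in\Omega$ let $|\omega|$ be the sum of its coordinates. An occurrence of $P$ in an $n\times n$ matrix sends each position $p$ of $P$ to a position $p+\omega(p)$, where $\omega(p)\in\Omega$. Moreover, $p\le q$ implies $\omega(p)\le\omega(q)$.

Fix $1$ entries $e$ and $e'$ of $P$ that belong to $B$ and to $C$, respectively. Let $M$ have zeros in the following positions and ones elsewhere:
\begin{itemize}
\item $e+\omega$, for all $\omega\in\Omega$ with $|\omega|<N$;
\item $e'+\omega$, for all $\omega\in\Omega$ with $|\omega|>N$;
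\item $(i,j)$, where $i+j=2b+a+1+N$ and $i-b$ is a multiple of $a$ between $1$ and $N+a$.
\end{itemize}
In an occurrence of $P$ in $M$ we would have $|\omega(e)|\ge N\ge|\omega(e')|$. Every position $p$ of the summand $I'_a$ satisfies $\omega(e)\le\omega(p)\le\omega(e')$, so all these vectors are equal and have coordinate sum $N$. The ones of $I'_a$ are therefore sent to $a$ consecutive positions of the line $i+j=2b+a+1+N$, in rows between $b+1$ and $b+a+N$. One of these positions is a zero. Hence $M$ avoids $P$.

The matrix $M$ has at most $N(N+1)+\lfloor N/a\rfloor+1\le(N+1)^2-N/2$ zeros, which proves the lemma.
\end{proof}

To bound the saturation function from above, it is enough to exhibit a matrix that avoids $P$ and has many blocked zeros. Indeed, these zeros remain zeros when we extend the matrix to a saturating one. The next lemma lets us ignore outer summands.

\begin{lemma}\label{lem:frame}
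Let $P=X\oplus P'\oplus Y$, where $X$ and $Y$ are possibly empty permutation matrices of sizes $x$ and $y$, and let $d=x+y$. Then
\[sat(P,m,n)\le sat(P',m-d,n-d)+d(m+n-d).\]
\end{lemma}

\begin{proof}
Take a matrix $M'$ saturating for $P'$. Surround it by $x$ all-$1$ rows at the top, $x$ all-$1$ columns on the left, $y$ all-$1$ rows at the bottom and $y$ all-$1$ columns on the right. The new matrix contains $P$ if and only if $M'$ contains $P'$, and this remains true after changing any entry of $M'$. So the new matrix is saturating for $P$.
\end{proof}

The second construction uses a single zero in a corner to force the rest of the matrix to avoid two different subpatterns at the same time.

\begin{lemma}\label{lem:nonlayered}
Let $P=A\oplus B$, where $A$ and $B$ are nonempty permutation matrices, $A$ is not a direct sum of two smaller ones, and $A$ is not of the form $I'_a$. Then $sat(P,m,n)\le(k-1)m+(k-2)n+O(1)$ for all sufficiently large $m$ and $n$.
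\end{lemma}

\begin{proof}
Let $A$ and $B$ have sizes $a$ and $b$. Denote the $1$ entry of $A$ in column $j$ by $e_j$ and its row by $\rho_j$. Let $e_p$ be the lowest of these entries. There is an index $q$ with
\begin{equation}\label{eq:q}
p<q\le a\qquad\text{and}\qquad\rho_{q-1}\ne\rho_q+1.
\end{equation}
Otherwise $e_p,\dots,e_a$ would form a last summand $I'_{a-p+1}$ of $A$, contrary to our assumptions.

Put $m'=m-b-1$ and $n'=n-b-1$, and let $R$ be the region formed by the first $m'$ rows and the first $n'$ columns. Define $M$ as follows. Outside $R$ all entries are $1$, except for one zero. This zero lies in the bottom-right $b\times b$ corner, in a position where $B$ has a $1$. Inside $R$, the $q-2$ columns $2,4,\dots,2(q-2)$ and the last $a-q$ columns are all-$1$. We call these $a-2$ columns \emph{full}. The rest of $R$ is all-$0$.

Let $R_1$ be $R$ extended by one row at the bottom, and let $R_2$ be $R$ extended by one column on the right. The bottom-right $b\times b$ corner is not an occurrence of $B$. Hence, in an occurrence of $P$, the summand $A$ lies in $R_1$ or in $R_2$. In both cases at least $a-1$ of its ones lie in different columns of $R$, which is impossible. So $M$ avoids $P$.

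On the other hand, the corner becomes an occurrence of $B$ if we shift it one step to the left or one step up. So a zero of $R$ is blocked whenever changing it creates an occurrence of $A$ in $R_1$ or in $R_2$. This happens for the following zeros $(i,j)$ of $R$.
\begin{itemize}
\item[(a)] Those with $a\le i\le m'-a+1$. We find $A$ in $R_2$, using column $j$, the full columns and column $n'+1$.
\end{itemize}
For the other two families, assume that $2q-2\le j\le n'-(a-q)$, so that $q-2$ full columns are to the left of column $j$ and $a-q$ are to its right.
\begin{itemize}
\item[(b)] Those with $\rho_{q-1}\le i\le m'-a+\rho_{q-1}$. We find $A$ in $R_2$, with $(i,j)$ as $e_{q-1}$ and with the other entries in the full columns and in column $n'+1$.
\item[(c)] Those with $\rho_q\le i\le m'-a+\rho_q+1$. We find $A$ in $R_1$, with $(i,j)$ as $e_q$, with $(m'+1,2p-1)$ as $e_p$, and with the other entries in the full columns.
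\end{itemize}
The range in (c) has $m'-a+2$ rows. It contains the range in (b) only if $\rho_{q-1}\in\{\rho_q,\rho_q+1\}$, which is excluded by \eqref{eq:q}. So each column considered in (b) and (c) contains at least $m'-a+3=m-(k-2)$ blocked zeros.

Extend $M$ to a saturating matrix. The columns just considered, which are all but $O(1)$ of the columns, then contain at most $k-2$ ones each. By (a), all but $O(1)$ of the rows contain at most $(a-2)+(b+1)=k-1$ ones each. Only $O(1)$ positions lie in none of these rows and columns, and the lemma follows.
\end{proof}

The last construction shows that Lemma~\ref{lem:row} is best possible, in the sense that it fails for every $a\ge4$.

\begin{lemma}\label{lem:four}
If $P=I'_b\oplus I'_a\oplus I'_c$, where $a\ge4$ and $b,c\ge1$, then $sat(P,m,n)\le(k-2)m+(k-1)n+O(1)$ for all sufficiently large $m$ and $n$.
\end{lemma}

\begin{proof}
In this proof we number the columns from $1-b$ to $n-b$. The matrix $M$ consists of twelve blocks of consecutive rows, listed below from top to bottom. Block~6 is all-$0$ and takes up all but $O(1)$ of the rows. Every other block has exactly one $1$ entry in each row, and these entries form a chain in the given columns. Block~12 has no rows if $c=1$. The numbers $\sigma$ and $\varepsilon$ will be used in the analysis.

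\begin{center}
\begin{tabular}{c|c|l|c|c}
block & rows & columns of the ones & $\sigma$ & $\varepsilon$\\\hline
1 & $b$ & $a+1-b,\dots,a$ & $a+1$ & $2a$\\
2 & $a$ & $a+2,\dots,2a+1$ & $a+1$ & $2a$\\
3 & $b$ & $a-2-b,\dots,a-3$ & $a-2$ & $2a$\\
4 & $a-1$ & $a$ and $a+3,\dots,2a$ & $a-2$ & $2a$\\
5 & $b$ & $1-b,\dots,0$ & $1$ & $2a$\\
6 & the rest & none & $1$ & $2a$\\
7 & $c$ & $2a+1,\dots,2a+c$ & $1$ & $2a$\\
8 & $a-1$ & $1,\dots,a-2$ and $a+1$ & $1$ & $2a-1$\\
9 & $c$ & $2a,\dots,2a+c-1$ & $1$ & $2a-1$\\
10 & $a-1$ & $1,\dots,a-1$ & $1$ & $a$\\
11 & $c$ & $a+1,\dots,a+c$ & $1$ & $a$\\
12 & $c-1$ & $2a+2,\dots,2a+c$ & &
\end{tabular}
\end{center}

Suppose that $M$ contains $P$, and let $B$, $K$ and $C$ be the chains that form the three layers. All ones of $M$ lie in columns at most $2a+c$. So the lowest element of $C$, which is also its leftmost element, lies in a column at most $2a+1$ and is not in block~12. Hence the whole occurrence lies in blocks $1,\dots,11$.

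Let the highest element of $K$ be in block $u$ and the lowest in block $v$. The chain $B$ lies in blocks $1,\dots,u$, whose ones are in columns at least $\sigma_u-b$. The chain $C$ lies in blocks $v,\dots,11$, whose ones are in columns at most $\varepsilon_v+c$. Therefore
\begin{equation}\label{eq:K}
K\text{ lies in the columns }\sigma_u,\dots,\varepsilon_v.
\end{equation}
Both $\sigma$ and $\varepsilon$ are non-increasing. So an element of $K$ in block $w$ lies in the columns $\sigma_w,\dots,\varepsilon_w$. This shows that $K$ uses only the blocks 2, 4, 8 and 10. There are three cases.
\begin{itemize}
\item $v=10$. By \eqref{eq:K}, $K$ uses each of the columns $1,\dots,a$. Its highest element is in column $a$, so $u=4$. But $\sigma_4=a-2>1$, contradicting \eqref{eq:K}.
\item $u=2$. By \eqref{eq:K}, $K$ uses each of the columns $a+1,\dots,2a$. Its lowest element is in column $a+1$, so $v=8$. But $\varepsilon_8=2a-1$, contradicting \eqref{eq:K}.
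\item $K$ lies in blocks 4 and 8. Each of them has only $a-1$ rows, so $u=4$ and $v=8$. These two blocks have exactly $a$ ones in the columns $a-2,\dots,2a-1$, so $K$ uses all of them. But the one in column $a+1$ is below the one in column $a$, so they do not form a chain.
\end{itemize}
Hence $M$ avoids $P$.

Next, a zero in block~6 and column $j$ is blocked for the following values of $j$. In each case the zero completes the middle layer.

\begin{center}
\begin{tabular}{l|c|l|c}
column $j$ & first layer & rest of the middle layer & last layer\\\hline
$a-2,\ a-1$ & block 3 & block 4 & block 7\\
$a$ & block 5 & block 10 & block 11\\
$a+1$ & block 1 & block 2 without its top row & block 7\\
$a+2,\dots,2a-1$ & block 5 & block 8 & block 9
\end{tabular}
\end{center}

Furthermore, every zero in a column $j>2a+c$ and in one of the blocks $3,\dots,11$ is blocked. It forms the last layer together with block~12, while blocks 1 and~2 supply the first two layers.

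Extend $M$ to a saturating matrix. A row of block~6 can then have ones only in the columns $1-b,\dots,a-3$ and $2a,\dots,2a+c$. Their number is $(a+b-3)+(c+1)=k-2$. A column $j>2a+c$ can have ones only in the $b+a+c-1=k-1$ rows of blocks 1, 2 and~12. Only $O(1)$ positions lie in none of these rows and columns, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(ii)]
Transposition does not change $h(P)$, and it exchanges the roles of $m$ and $n$. So it suffices to prove, for every $P$ with $h(P)\ge4$, that for large $m$ and $n$
\begin{equation}\label{eq:goal}
sat(P,m,n)\le(k-1)m+(k-2)n+O(1).
\end{equation}

If $h(P)<\infty$, we may assume that $P$ is layered. Apply Lemma~\ref{lem:four} to an inner layer of size at least $4$ together with its two neighbors. The sum of these three layers is its own transpose, so it satisfies \eqref{eq:goal}, with its own size in place of $k$. Lemma~\ref{lem:frame} then gives \eqref{eq:goal} for $P$.

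If $h(P)=\infty$ and $P$ is decomposable, we may assume that $P=A_1\oplus\dots\oplus A_t$, where $t\ge2$ and no $A_i$ is a direct sum of smaller matrices. Some $A_i$ is not of the form $I'_a$. After a rotation by $180^\circ$, if necessary, we have $i<t$. Lemma~\ref{lem:nonlayered} applies to $A_i\oplus A_{i+1}$, and Lemma~\ref{lem:frame} gives \eqref{eq:goal} for $P$.

Finally, suppose that $h(P)=\infty$ and $P$ is not decomposable. By Theorem~\ref{thm:ber}, some square matrix saturating for $P$ has an empty row and an empty column. As in \cite{FK}, repeating this row and this column gives saturating matrices of the same weight for all large $m$ and $n$. So $sat(P,m,n)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Here $h(P)\ge2$. If $h(P)<\infty$, then Lemma~\ref{lem:ex} applies to $P$ or to its mirror image, while $sat(P,n)\le T_k(n,n)$. If $h(P)=\infty$, then Theorem~\ref{thm:three}(ii) gives $sat(P,n)\le T_k(n,n)-n+O(1)$, while $ex(P,n)\ge T_k(n,n)$.
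\end{proof}

\section{Discussion}

We have determined the permutation matrices for which both inequalities of Observation~\ref{obs:T} are equalities. For the first inequality alone, one case remains open. We showed that $sat(P,m,n)=T_k(m,n)$ when $h(P)\le2$, and that $sat(P,n)$ falls short of $T_k(n,n)$ by at least $n-O(1)$ when $h(P)\ge4$. For $h(P)=3$ we could only prove the bound in Theorem~\ref{thm:three}(i). By Lemma~\ref{lem:split}, equality would follow if Lemma~\ref{lem:two} also held for $I'_3$. The smallest open case is $I_1\oplus I'_3\oplus I_1$.

For a decomposable permutation matrix with $h(P)\ge4$, we know that $2n-1\le sat(P,n)\le(2k-3)n+O(1)$. It would be interesting to know whether $sat(P,n)/n$ always converges, and whether the limit is always an integer.

Lastly, the two functions also agree for some patterns that are not permutation matrices, for instance for a single row of ones. We do not know a description of all patterns with this property, nor whether $ex(P,n)-sat(P,n)$ can be unbounded and sublinear for a general pattern.

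\end{document}
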